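\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage{hyperref}

\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\renewcommand\H{\mathcal{H}}
\providecommand\G{}\renewcommand\G{\mathcal{G}}
\providecommand\U{}\renewcommand\U{\mathcal{U}}
\newcommand\unit{\mathbf{1}}
\newcommand\Pj{\mathrm{P}}
\newcommand\spt[2]{\mathbin{{}_{#1}{\otimes}_{#2}}}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\scpro[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{\Large\bfseries The Spatial Product of Arveson Systems and its Reference Units --- An Elementary Proof of Independence}
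\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the spatial product of two Arveson systems, as a subsystem of their tensor product, is the same for all reference units. The proof shows that one Lipschitz function has vanishing right derivative. It quotes no result on product systems and needs no measurability, only separability of the fibres. An example shows that separability cannot be dropped.
\end{abstract}

\section{Introduction}

Product systems of Hilbert spaces, now called Arveson systems, were introduced by \textsc{Arveson} \cite{Arv89} to classify $E_0$-semigroups; the standard reference is \cite{Arv03}. Given two such systems $\E,\F$ with normalised units $u,v$, the spatial product of \textsc{Skeide} \cite{Ske06} can be realised inside $\E\otimes\F$ as
\[
  \E\spt uv\F=(u\otimes\F)\vee(\E\otimes v).
\]
\textsc{Powers} \cite{Pow04} asked, in the language of $E_0$-semigroups, whether the outcome depends on $u$ and $v$. Symmetry does not decide this, because automorphisms need not act transitively on normalised units, as \textsc{Tsirelson} \cite{Tsi08} showed. Nevertheless,
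\begin{equation}\label{eq:main}
  \E\spt uv\F=\E\spt{u'}{v'}\F
\end{equation}
for all choices of normalised units. This is the main theorem of \textsc{Liebscher} \cite[Theorem 6.1]{Lie14} and of \textsc{Bhat, Liebscher, Mukherjee and Skeide} \cite{BLMS11}. Our aim is to derive it directly from the definitions.

We know of four earlier proofs. The one in \cite{Lie14} represents subsystems by random closed sets and uses the theorem from \cite{Lie09} that the type I part corresponds to the set of limit points. The one in \cite{BLMS11} writes the spatial product as an inductive limit, expands the approximating projections over all subsets of a dyadic partition, and sums the expansion to an operator exponential. Its limit is found with the help of the joint strong continuity of certain projections $\Pj^u_{s,t}$, which is quoted from \cite[Proposition 3.18]{Lie09}. The proofs of \textsc{Bhat, Lindsay and Mukherjee} \cite[Section 5]{BLM18} and \textsc{Mukherjee} \cite{Muk15} pass through additive units, the latter within a more general theorem on cluster systems. They need that additive units generate the type I part, which rests on the identification of that part with a system of Fock spaces.

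Closest to ours is the proof in \cite{BLMS11}. We take from it the reduction of \eqref{eq:main} to the inclusion $\E\otimes v'\subseteq\E\spt uv\F$, and the underlying reason for that inclusion: over a short time $h$, two units overlap up to an error $O(h)$, while $\Pj^u_{s,s+h}$ is close to the identity. There are two simplifications. First, one inequality between projections, \eqref{eq:key} below, replaces the inductive limit, the expansion and its summation. Second, this inequality calls only for one-sided continuity of $\Pj^u_{s,t}$ at a fixed point of the diagonal, and that follows from separability in a few lines. So the continuity theorem is no longer needed, and neither is measurability.

The whole proof consists of Lemma~\ref{lem:right}, Proposition~\ref{prop:inclusion} and the symmetry argument for Theorem~\ref{thm:main}. The last section is a supplement on the random set description of the embedding found in \cite{Lie14}.

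\section{Product systems and their spatial product}

We first fix the terminology.

\begin{definition}
A \emph{product system} is a family $\E=(\E_t)_{t\ge0}$ of separable Hilbert spaces, $\E_0=\mathbb{C}$, with an associative multiplication $\E_s\times\E_t\ni(x,y)\mapsto xy\in\E_{s+t}$ such that $x\otimes y\mapsto xy$ extends to a unitary $\E_s\otimes\E_t\to\E_{s+t}$. Here $\E_0$ acts by scalar multiplication. A \emph{normalised unit} is a family of unit vectors $u_t\in\E_t$ with $u_su_t=u_{s+t}$.
\end{definition}

A product of subspaces always means the closed linear span of the products of their elements. The tensor product $\E\otimes\F$ has fibres $\E_t\otimes\F_t$ and multiplication $(x\otimes y)(x'\otimes y')=xx'\otimes yy'$.

A \emph{subsystem} $\G\subseteq\E$ is a family of closed subspaces $\G_t\subseteq\E_t$ with $\G_s\G_t=\G_{s+t}$. We write $u$ also for the subsystem $(\mathbb{C}u_t)_{t\ge0}$. Given subsystems $\G^i$, the closed spans
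\begin{equation}\label{eq:join}
  \Bigl(\bigvee_i\G^i\Bigr)_t
  =\overline{\mathrm{span}}\,\bigl\{\G^{i_1}_{t_1}\cdots\G^{i_n}_{t_n}: t_1+\dots+t_n=t\bigr\}
\end{equation}
form a subsystem, since each of these products can be split at any time. It is the smallest one containing all $\G^i$. The \emph{type I part} $\E^\U$ is the subsystem generated in this way by all normalised units.

\begin{definition}
If $u,v$ are normalised units of $\E,\F$, the \emph{spatial product} is the subsystem $\E\spt uv\F=(u\otimes\F)\vee(\E\otimes v)$ of $\E\otimes\F$.
\end{definition}

\begin{remark}
An \emph{Arveson system} is a product system with a compatible measurable structure, and its units are required to be measurable. Everything below applies to this case. Subsystems are then automatically measurable \cite[Section 1]{BLM18}, so $\vee$ has its usual meaning. Theorem~\ref{thm:main} does not depend on this fact, as its proof uses only the minimality of $\vee$.
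\end{remark}

\section{Projections and separability}

Fix $T>0$. Following \cite{Tsi00,Lie09}, for a subsystem $\G\subseteq\E$ containing a unit and $0\le s\le t\le T$, let $\Pj^\G_{s,t}$ be the projection of $\E_T$ onto $\E_s\G_{t-s}\E_{T-t}$. In the factorisation $\E_T\cong\E_s\otimes\E_{t-s}\otimes\E_{T-t}$ it is $\unit\otimes\mathrm{Pr}_{\G_{t-s}}\otimes\unit$. Hence
\begin{equation}\label{eq:evolution}
  \Pj^\G_{s,s}=\unit,\qquad
  \Pj^\G_{r,t}=\Pj^\G_{r,s}\Pj^\G_{s,t}=\Pj^\G_{s,t}\Pj^\G_{r,s}\qquad(r\le s\le t).
\end{equation}

\begin{lemma}\label{lem:right}
Let $u,u'$ be normalised units of a product system $\E$.
\begin{enumerate}
\item[(i)] For every $s\in[0,T)$ we have $\Pj^u_{s,t}\to\unit$ strongly as $t\downarrow s$.
\item[(ii)] There is $\gamma\in[0,\infty)$ with $|\scpro{u_t}{u'_t}|^2=\mathrm{e}^{-\gamma t}$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Splitting off the factor $\E_s$, we may assume $s=0$. The projections $\Pj^u_{0,t}$ increase as $t\downarrow0$. If their limit is not $\unit$, some unit vector $x\in\E_T$ is annihilated by all of them, that is, $x\in u_t^\perp\E_{T-t}$ for all $0<t\le T$. Consider the unit vectors
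\[
  x_r=u_r\,x\,u_{T-r}\in\E_{2T}\qquad(0<r<T).
\]
For $0<r<r+t<T$ we have $xu_t\in u_t^\perp\E_T$, and therefore
\[
  \scpro{x_r}{x_{r+t}}=\scpro{xu_t}{u_tx}=0.
\]
This uncountable orthonormal family contradicts the separability of $\E_{2T}$.

(ii) The function $c(t)=|\scpro{u_t}{u'_t}|^2\in[0,1]$ satisfies $c(s+t)=c(s)c(t)$. By (i), $c(t)=\|\Pj^u_{0,t}u'_T\|^2\to1$ as $t\downarrow0$, so $c$ has no zero. Thus $-\log c$ is additive and nondecreasing, hence linear.
\end{proof}

\begin{remark}
For Arveson systems both conclusions are known: (i) is contained in \cite[Proposition 3.18]{Lie09}, and (ii) comes with the covariance function of \cite{Arv89}. Contradicting separability by uncountably many orthogonal products is a device familiar from the proof that two units are never orthogonal, cf.\ \cite{Arv89,Arv03}. Here it is applied to the translates of a single vector.
\end{remark}

\section{All reference units give the same product}

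\begin{proposition}\label{prop:inclusion}
Let $u$ be a normalised unit of $\E$, and let $v,v'$ be normalised units of $\F$. If a subsystem $\G\subseteq\E\otimes\F$ contains $u\otimes\F$ and $\E\otimes v$, then it contains $\E\otimes v'$.
\end{proposition}

\begin{proof}
Fix $T>0$. A vector orthogonal to both $u_h\otimes\F_h$ and $\E_h\otimes v_h$ lies in $u_h^\perp\otimes v_h^\perp$, so $\G_h^\perp\subseteq u_h^\perp\otimes v_h^\perp$. Together with \eqref{eq:evolution} this gives, for $0\le s<t\le T$,
\begin{equation}\label{eq:key}
  0\le\Pj^\G_{0,s}-\Pj^\G_{0,t}
  =\Pj^\G_{0,s}(\unit-\Pj^\G_{s,t})
  \le\unit-\Pj^\G_{s,t}
  \le(\unit-\Pj^u_{s,t})\otimes(\unit-\Pj^v_{s,t}).
\end{equation}
By Lemma~\ref{lem:right}(ii) there is $\gamma\ge0$ with
\[
  \norm{(\unit-\Pj^v_{s,t})v'_T}^2=1-|\scpro{v_{t-s}}{v'_{t-s}}|^2\le\gamma\,(t-s).
\]
Let $x\in\E_T$ and put $f(t)=\|\Pj^\G_{0,t}(x\otimes v'_T)\|^2$. Evaluating \eqref{eq:key} in the vector $x\otimes v'_T$ yields
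\[
  0\le\frac{f(s)-f(t)}{t-s}\le\gamma\norm{(\unit-\Pj^u_{s,t})x}^2 .
\]
So $f$ is Lipschitz, and by Lemma~\ref{lem:right}(i) its right derivative vanishes at every $s\in[0,T)$. Hence $f(T)=f(0)=\norm{x\otimes v'_T}^2$, which says that $x\otimes v'_T\in\G_T$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\E,\F$ be product systems, for instance Arveson systems. For all normalised units $u,u'$ of $\E$ and $v,v'$ of $\F$,
\[
  \E\spt uv\F=\E\spt{u'}{v'}\F
\]
as subsystems of $\E\otimes\F$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:inclusion}, $\E\spt uv\F$ contains $\E\otimes v'$. By the same proposition with the two factors exchanged, it contains $u'\otimes\F$. Thus it contains $\E\spt{u'}{v'}\F$. Exchanging $(u,v)$ with $(u',v')$ gives the opposite inclusion.
\end{proof}

We also obtain the formula of \cite[Corollary 6.1]{Lie14}, whose right side involves no reference units.

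\begin{corollary}
We have $\E\spt uv\F=(\E^\U\otimes\F)\vee(\E\otimes\F^\U)$. In particular, $\E\spt uv\F=\E\otimes\F$ if $\E=\E^\U$ or $\F=\F^\U$.
\end{corollary}

\begin{proof}
By \eqref{eq:join}, the right side is generated by all the subsystems $u'\otimes\F$ and $\E\otimes v'$. They all lie in $\E\spt uv\F$, and two of them generate it.
\end{proof}

Separability was used only in Lemma~\ref{lem:right}. Without it the theorem fails.

\begin{example}
Let $\E_t$ be the Hilbert space with orthonormal basis $(\delta_A)$ indexed by all subsets $A\subseteq[0,t)$. Put $\delta_A\delta_B=\delta_{A\cup(s+B)}$ for $\delta_A\in\E_s$, $\delta_B\in\E_t$. All axioms except separability hold, and $u_t=\delta_\emptyset$, $u'_t=\delta_{[0,t)}$ are normalised units. The vectors $\delta_A\otimes\delta_B$ with $A\cap B=\emptyset$ span a subsystem of $\E\otimes\E$ which contains $u\otimes\E$ and $\E\otimes u$ and is orthogonal to $u'_t\otimes u'_t$ for $t>0$. Hence $\E\spt uu\E\ne\E\spt{u'}{u'}\E$.
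\end{example}

\section{The embedding in terms of random sets}

In \cite{Lie14}, Theorem~\ref{thm:main} is deduced from a description of the embedding $\E\spt uv\F\subseteq\E\otimes\F$ by random sets. We did not need this description, but include it for completeness. The argument is the one of \cite{Lie14}, except that Lemma~\ref{lem:right} replaces the appeal to the theory of stationary factorising measure types.

Let $\E,\F$ be Arveson systems with normalised units $u,v$, and let $T=1$. To state the result we need \cite[Theorem 3.16]{Lie09}: on the space of closed subsets of $[0,1]$ there is a Borel measure $\Lambda^u$, with values in the projections of $\E_1$, such that
\[
  \Lambda^u(\{Z:Z\cap[s,t]=\emptyset\})=\Pj^u_{s,t}\qquad(0\le s<t\le1).
\]
Let $\Lambda=\Lambda^u\otimes\Lambda^v$ be the product measure on pairs $(Z_1,Z_2)$. We write $\widehat Z$ for the set of limit points of $Z$.

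\begin{proposition}[{\cite[Propositions 5.2 and 5.3]{Lie14}}]
For $\G=\E\spt uv\F$ and $0\le s<t\le1$,
\[
  \Pj^\G_{s,t}=\Lambda(\{(Z_1,Z_2):Z_1\cap Z_2\cap[s,t]=\emptyset\}).
\]
Moreover, $Z_1\cap Z_2=\widehat{Z_1}\cap\widehat{Z_2}$ holds $\Lambda$-almost everywhere. Thus $\G=\E\otimes\F$ exactly when this intersection is almost everywhere empty.
\end{proposition}

\begin{proof}
We have $u_h\otimes\F_h+\E_h\otimes v_h=(u_h^\perp\otimes v_h^\perp)^\perp$. So by \eqref{eq:join}, $\Pj^\G_{s,t}$ is the supremum, over all partitions $\pi=(s=t_0<\dots<t_n=t)$, of the projections
\[
  \prod_{i=1}^n\Bigl(\unit-(\unit-\Pj^u_{t_{i-1},t_i})\otimes(\unit-\Pj^v_{t_{i-1},t_i})\Bigr)=\Lambda(A_\pi).
\]
Here $A_\pi$ is the event that no interval $[t_{i-1},t_i]$ meets both $Z_1$ and $Z_2$. Each $A_\pi$ is contained in $A=\{Z_1\cap Z_2\cap[s,t]=\emptyset\}$. Disjoint compact sets have positive distance, so the countably many $A_\pi$ with $\pi$ equidistant cover $A$. The supremum is therefore $\Lambda(A)$.

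For $r<1$, Lemma~\ref{lem:right}(i) gives $\Lambda^u(\{Z:r\in Z\})\le\unit-\Pj^u_{r,r+h}\to0$ as $h\downarrow0$. The point $r=1$ is treated by reversing the order of multiplication. So $Z_1$ avoids any given point almost everywhere. Each isolated point of $Z_2$ equals $\min(Z_2\cap[q,1])$ for some rational $q\in[0,1]$, and these minima, where defined, are Borel functions of $Z_2$. By Fubini's theorem, almost everywhere $Z_1$ contains no isolated point of $Z_2$. The same holds with the two sets exchanged, which proves the second assertion.

Finally, $\G=\E\otimes\F$ is equivalent to $\Pj^\G_{0,1}=\unit$, by \eqref{eq:evolution} and $\G_s\G_t=\G_{s+t}$.
\end{proof}

\end{document}
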